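# A short proof of the generalization bound for censored Q-learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Kosorok (2012) bounded the expected survival time that is lost when a multistage treatment policy is learned by Q-learning from censored trajectories. We give a short proof of their theorem, with a slightly sharper bound. The only outside results used are the inequalities of Doob, Hoeffding, McDiarmid and Dudley. The main step is an exponential inequality for the reciprocal of the Kaplan–Meier estimator, which follows from conservation of the censoring weights and a convexity argument. The printed theorem contains two misprints. We correct them and show by example that it is false if either is left in place.

## 1. Introduction

Patients with cancer often receive several lines of therapy, each chosen in light of the response to the earlier ones. A rule for making these choices is called a dynamic treatment regime, or policy. When the outcome is survival time, the number of decisions varies between patients, and follow-up may end before the outcome is known.

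Goldberg and Kosorok (2012), henceforth GK, estimate a policy in this setting by Q-learning with inverse Kaplan–Meier weights. Their main result, Theorem 6.1, is a finite sample bound on the generalization error of the learned policy. Its proof uses the Dvoretzky–Kiefer–Wolfowitz-type inequality of Bitouzé, Laurent and Massart (1999), a refined tail bound for empirical processes, the entropy of monotone functions, six auxiliary results on covering numbers, and a lemma of Murphy (2005).

We give a proof that cites none of these. It rests on one observation. The Kaplan–Meier weights have average exactly one at every time, while the average of the true weights is a martingale with mean one. A convexity argument bounds the difference between the two sets of weights by the fluctuation of this martingale. After that, a single class of functions and a scalar recursion are enough.

The statement in GK has to be corrected in two places. A stage index $t$ must be $j$, and the factor $1-G_{\min}$ must be $G_{\min}$. We prove the corrected theorem under the original assumptions, and we give a counterexample to each misprint.

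Section 2 recalls Q-learning and discusses earlier work. Sections 3 and 4 set up the model and reduce it to a fixed number of stages. Section 5 describes the algorithm and proves the inequality for its weights. The main theorem is in Section 6, and Section 7 concludes. The Appendix contains one covering computation and the counterexamples.

## 2. Q-learning

### 2.1. Backward recursion

Consider a decision problem with $T$ stages. Let $H_t$ be the history of states and actions available at stage $t$, let $A_t$ be the action, and let $R_t$ be the reward. No Markov property is assumed. Starting from $Q^*_{T+1}=V^*_{T+1}=0$, define
$$
Q_t^*(h,a)=E[R_t+V^*_{t+1}(H_{t+1})\mid H_t=h,A_t=a],\qquad V_t^*(h)=\max_aQ_t^*(h,a). \tag{1}
$$
Q-learning (Watkins, 1989), in its backward form, replaces these conditional expectations by least squares fits $\hat Q_T,\dots,\hat Q_1$. It then follows the greedy policy $\hat\pi_t(h)\in\arg\max_a\hat Q_t(h,a)$.

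### 2.2. Challenges with censoring

Under censoring, each squared error is divided by an estimated probability of remaining uncensored. This estimate depends on the whole sample, so the summands are dependent. It also has no fixed positive lower bound. GK deal with the dependence by taking a supremum over all monotone functions that are bounded below by a constant. We instead bound the error in the reciprocal directly, which deals with both problems.

### 2.3. Review of existing approaches

The closest work is GK, which builds on the uncensored analysis of Murphy (2005). Steps 1 and 2 of our main proof are a condensed form of their argument. The telescoping identity in Lemma 4.1 is the performance difference lemma [Kakade and Langford (2002), Murphy (2005)]. Duan, Jin and Li (2021) give Rademacher bounds for uncensored fitted Q-iteration under an approximate completeness assumption, which is not made here.

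For a single stage, Goldberg (2019) compares estimated and true weights on the sample itself, and we borrow this device in Step 3. That paper, like Huang et al. (2026), takes its control of the Kaplan–Meier estimator from Bitouzé, Laurent and Massart (1999), whose unspecified constant was bounded by Wellner (2007). Other exponential bounds use counting process integrals [Hou, Bradic and Xu (2017), Cui and Papanicolaou (2026)]. Ausset, Clémençon and Portier (2022) treat censoring that depends on covariates.

Two ingredients of Lemma 5.1 are classical. Conservation of weight is Efron's (1967) redistribution to the right; see also Satten and Datta (2001) and Strawderman and Baer (2023). The martingale formed by the true weights appears in Robins and Rotnitzky (1992). Inverting a self-consistency equation is also a familiar route to asymptotic results [Tsai and Crowley (1985), Gu and Zhang (1993)]. We have not found in the literature the convexity argument that joins these ingredients, or the resulting inequality.

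## 3. Preliminaries

We use the model of GK. A patient passes through a random number $\bar T\le T$ of stages. The reward $R_t\ge0$ is the length of stage $t$ and is recorded in the next state. The survival time is $\sum_{t\le\bar T}R_t$. The data are $n$ independent trajectories, each observed until a censoring time $C$. The assumptions are as follows.

- Actions lie in a set $\mathcal A$ of size $k<\infty$. In the data, each action has conditional probability at least $1/L$ given any history. In particular $k\le L$.
- $C$ takes values in $[0,\tau]$ and is independent of the trajectory. The function $S_C(x)=P(C\ge x)$ satisfies $S_C(\tau)>K_{\min}>0$.
- In the data, the survival time exceeds $\tau$ with probability greater than $G_{\min}>0$.

We abbreviate $K=K_{\min}$ and $G=G_{\min}$, and write $\mathbb E_n$ for the sample average. Let $E_{0,\pi}$ denote expectation when actions follow the deterministic policy $\pi$. The generalization error of $\pi$ is
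$$
\operatorname{Reg}(\pi)=\sup_{\pi'}E_{0,\pi'}\Big[\Big(\sum_{t\le\bar T}R_t\Big)\wedge\tau\Big]-E_{0,\pi}\Big[\Big(\sum_{t\le\bar T}R_t\Big)\wedge\tau\Big].
$$

Let $N(x,\mathcal F,L_2(\nu))$ be the number of closed $L_2(\nu)$-balls of radius $x$ needed to cover $\mathcal F$. Throughout, $\nu$ ranges over finitely supported probability measures. We make the usual measurability assumptions for suprema over function classes. The following textbook inequalities will be used.

**(I1) Doob and Hoeffding (1963).** A nonnegative left-continuous submartingale $Z$ on $[0,\tau]$ satisfies $P(\sup_x Z(x)>c)\le EZ(\tau)/c$ for $c>0$. A centered variable $Z$ with range of length $b$ satisfies $Ee^{\lambda Z}\le e^{\lambda^2b^2/8}$.

**(I2) McDiarmid (1989).** Let $Z$ be a function of $n$ independent variables that changes by at most $b/n$ when one of them is changed. Then $P(Z>EZ+bs)\le e^{-2ns^2}$ for $s>0$.

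**(I3) Dudley's entropy bound** [van der Vaart and Wellner (1996), Theorem 2.14.1]. There is a universal constant $c_0$ such that, if $|f|\le b$ for all $f\in\mathcal F$, then
$$
E\sup_{f\in\mathcal F}|\mathbb E_nf-Ef|\le\frac{c_0b}{\sqrt n}\sup_\nu\int_0^1\sqrt{1+\log N(xb,\mathcal F,L_2(\nu))}\,dx .
$$

## 4. The auxiliary problem

As in GK, stop each trajectory at failure or at time $\tau$, whichever comes first, and shorten the last reward accordingly. Then extend it to $T$ stages with a terminal state, zero rewards and uniformly drawn actions. Each action still has probability at least $1/L$.

From now on $H_t,A_t,R_t$ and the functions in (1) refer to this problem. We write $E$ for expectation under the law of the data and $E_\pi$ for expectation under $\pi$. Put
$$
Y_t=R_1+\dots+R_t,\qquad Y=Y_T .
$$
Then $Y$ is the survival time truncated at $\tau$. Hence $0\le Q_t^*\le\tau$ and $P(Y=\tau)\ge G$.

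**Lemma 4.1.** *For every policy $\pi$,*
$$
\operatorname{Reg}(\pi)=\sum_{t=1}^TE_\pi\big[V_t^*(H_t)-Q_t^*(H_t,A_t)\big].
$$

*Proof.* The two problems have the same histories until the trajectory is stopped, and later actions earn nothing. So the value of $\pi$ in the original problem is $E_\pi Y$. By (1), the $t$th summand equals $E_\pi[V_t^*(H_t)-R_t-V_{t+1}^*(H_{t+1})]$, so the sum is $EV_1^*(H_1)-E_\pi Y$. The sum is nonnegative, and it vanishes for a policy $\pi^*$ that is greedy for $Q^*$. Thus $EV_1^*(H_1)$ is the optimal value. ∎

## 5. The censored-Q-learning algorithm

For $x\in[0,\tau]$, let
$$
\rho(x)=\mathbb E_n1\{Y\wedge C\ge x\},\qquad d(x)=\mathbb E_n1\{Y=x\le C\}
$$
be the fractions of the sample at risk at $x$ and seen to fail at $x$. The Kaplan–Meier estimator of $S_C$ is
$$
\hat S_C(x)=\prod_{y<x}\frac{\rho(y+)}{\rho(y)-d(y)} . \tag{2}
$$
Only observed censoring times contribute factors different from one, and $\hat S_C(x)>0$ whenever $\rho(x)>0$. With $\delta_t=1\{C\ge Y_t\}$, the true and estimated weights are
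$$
w_t=\delta_t/S_C(Y_t),\qquad \hat w_t=\delta_t/\hat S_C(Y_t).
$$
Both are zero when $\delta_t=0$. We have $w_t\le1/K$, and $w_t$ has conditional mean one given the trajectory.

Let $\mathcal Q_1,\dots,\mathcal Q_T$ be the approximation spaces, and let $\mathcal Q_{T+1}=\{0\}$. Put
$$
F_t(Q,Q')=\big(R_t+\max_aQ'(H_{t+1},a)-Q(H_t,A_t)\big)^2 .
$$
Starting from $\hat Q_{T+1}=0$, the algorithm takes $\hat Q_t$ to minimize $\mathbb E_n[\hat w_tF_t(Q,\hat Q_{t+1})]$ over $Q\in\mathcal Q_t$. It returns the greedy policy $\hat\pi$.

The next lemma is all that we need to know about $\hat S_C$.

**Lemma 5.1.** *For every $s>0$, with probability at least $1-2e^{-2ns^2}$,*
$$
\Big|\frac1{\hat S_C(x)}-\frac1{S_C(x)}\Big|\le\frac{2s}{K\rho(x)}\qquad\text{for all }x\in[0,\tau]\text{ with }\rho(x)>0 .
$$

*Proof.* For a function $\phi$, define
$$
\Gamma\phi(x)=\mathbb E_n\big[1\{C\ge Y\wedge x\}\,\phi(Y\wedge x)\big]=\rho(x)\phi(x)+\sum_{y<x}d(y)\phi(y).
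$$
This is the average weight at time $x$ when patients at risk carry weight $\phi(x)$, and those seen to fail earlier keep the weight they had at failure.

*The true weights.* Let $\xi=\Gamma(1/S_C)-1$. Since $P(C\ge x'\mid C\ge x)=S_C(x')/S_C(x)$ for $x<x'$, the process $1\{C\ge x\}/S_C(x)$ is a left-continuous martingale with mean one. It remains one when stopped at the independent time $Y$, and its values lie in $[0,1/K]$. The process $\xi$ is the centered average of $n$ independent copies of the stopped martingale. Applying (I1) to $e^{\pm\lambda\xi}$ with $\lambda=4nKs$ gives
$$
P\big(\|\xi\|_\infty>s/K\big)\le2\exp\Big(-\frac{\lambda s}K+\frac{\lambda^2}{8nK^2}\Big)=2e^{-2ns^2}. \tag{3}
$$

*The estimated weights.* From here on we work on the interval where $\rho>0$. The left-continuous step function $\Gamma(1/\hat S_C)$ equals one at zero. By (2), its jump at $y$ is
$$
\frac{\rho(y+)}{\hat S_C(y+)}-\frac{\rho(y)-d(y)}{\hat S_C(y)}=0 .
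$$
Hence $\Gamma(1/\hat S_C)\equiv1$.

*Comparison.* Let $\phi=1/S_C-1/\hat S_C$ and $B(x)=\sum_{y<x}d(y)\phi(y)$. Then $\Gamma\phi=\xi$, that is, $\rho\phi=\xi-B$. The function $B$ starts at zero and moves only at observed failure times. At such a time $y$, with $\theta=d(y)/\rho(y)\in[0,1]$,
$$
B(y+)=B(y)+\theta\rho(y)\phi(y)=(1-\theta)B(y)+\theta\,\xi(y).
$$
Each new value of $B$ is thus a convex combination of the previous value and a value of $\xi$. By induction $|B|\le\|\xi\|_\infty$, so $\rho|\phi|\le2\|\xi\|_\infty$. Now apply (3). ∎

## 6. Theoretical results

As in GK, assume that the functions in each $\mathcal Q_t$ are bounded in absolute value by $M$, and that for some $D<\infty$ and $0<W<2$,
$$
\sup_\nu\log N(xM,\mathcal Q_t,L_2(\nu))\le Dx^{-W},\qquad 0<x\le1,\quad t\le T. \tag{4}
$$
Set
$$
M_1=(2M+\tau)^2,\qquad J=\frac{6c_0\sqrt{k(1+2D)}}{2-W},\qquad g_t(Q,Q')=F_t(Q,Q')-F_t(Q_t^*,Q').
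$$
For $Q\in\mathcal Q_t$ and $Q'\in\mathcal Q_{t+1}$, both terms of $g_t$ lie in $[0,M_1]$, so $|g_t|\le M_1$. The empirical excess loss at stage $t$ is
$$
\hat\Delta_t=\mathbb E_n\big[\hat w_t\,g_t(\hat Q_t,\hat Q_{t+1})\big].
$$

The proof has three steps. We bound the generalization error by the errors in the Q-functions. We then bound those errors by the population excess losses. Finally we compare the population excess losses with $\hat\Delta_t$.

**Theorem 6.1.** *Suppose that the assumptions of Section 3 and (4) hold. Let $\hat Q_t\in\mathcal Q_t$ be any estimators, and let $\hat\pi$ be their greedy policy. For $0<\eta<1$, put*
$$
s=\sqrt{\frac{\log((T+3)/\eta)}{2n}},\qquad r=\frac{M_1J}{K\sqrt n}+\frac{6M_1s}{K^2G}.
$$
*Then, with probability at least $1-\eta$,*
$$
\operatorname{Reg}(\hat\pi)\le\sqrt{8(4L)^Tr}+\sum_{t=1}^T\sum_{j=t}^T\big(2L^j4^{j-t}(\hat\Delta_j)_+\big)^{1/2}. \tag{5}
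$$

Before proving this, we deduce the theorem of GK in its own notation. Let
$$
\begin{aligned}
C_1&=2G^2M_1^{-2}K^4(4L)^{-2(T+1)}, & C_2&=C_oGM_1^{-1}K^2(4L)^{-(T+1)},\\
C_3&=C_a\exp\{(4L)^{-(T+1)}\}, & C_4&=C_b(4L)^{(T+1)/2}.
\end{aligned}
$$
In GK, $C_a$ is an unspecified constant in an upper bound. It depends on the entropy of the loss class and may be enlarged freely. The values of $C_o,C_b\ge0$ and of their exponent $U+\alpha_o$ play no role below.

**Corollary 6.2** (GK, Theorem 6.1). *Under the same assumptions, there is a constant $C_a$, depending only on $D,W,k,M,\tau$ and $K$, with the following property. If $\varepsilon>0$, $0<\eta<1$ and*
$$
\max\Big\{\frac{5T}2e^{-nC_1\varepsilon^4+\sqrt nC_2\varepsilon^2},\ TC_3e^{-2n\varepsilon^4+C_4\sqrt n\,\varepsilon^{2(U+\alpha_o)}}\Big\}<\frac\eta2, \tag{6}
$$
*then, with probability at least $1-\eta$,*
$$
\operatorname{Reg}(\hat\pi)\le16\varepsilon+\sum_{t=1}^TL^{t/2}\sum_{j=t}^T\big(2L^j4^{j-t}(\hat\Delta_j)_+\big)^{1/2}. \tag{7}
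$$

*Proof.* Let $\lambda=\{\frac12\log(5T/\eta)\}^{1/2}$, so that $\lambda\ge\sqrt n\,s$. Dropping the positive terms in the exponents of (6) gives
$$
\sqrt n\,\varepsilon^2>\frac{(4L)^{T+1}M_1\lambda}{K^2G},\qquad 2n\varepsilon^4>\log C_a. \tag{8}
$$
We claim that $(4L)^TM_1J/K\le\sqrt n\,\varepsilon^2$. If $4L\lambda\ge J$, this follows from the first inequality in (8). Otherwise $L\sqrt{\log(5T)}<J$, so $L$ and $T$ are bounded in terms of $J$. The claim then follows from the second inequality, once $C_a$ is large enough in terms of $J$, $M_1$ and $K$.

By the claim and (8), $(4L)^Tr\le\varepsilon^2+6\varepsilon^2/(4L)\le5\varepsilon^2/2$. The first term in (5) is therefore at most $\sqrt{20}\,\varepsilon<16\varepsilon$. Since $L^{t/2}\ge1$, (7) follows. ∎

**Remark 6.3.** The statement printed in GK differs from Corollary 6.2 in two places.

(a) It has $\hat\Delta_t$ for $\hat\Delta_j$ in (7), although the recursion in their proof produces the index $j$. Example A.2 refutes the printed version.

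(b) It has $1-G$ for $G$ in $C_1$ and $C_2$, so that weakening the assumption on $G$ would strengthen the conclusion. The Kaplan–Meier inequality they invoke requires $G$; compare its statement in Goldberg (2019). Example A.3 refutes the printed version.

When $L\ge4$ and $G\ge1/2$, the printed statement also follows from our proof. Indeed, the printed $C_1$ is then at most ours. Moreover, the coefficient of $(\hat\Delta_j)_+^{1/2}$ in (5) is $\sqrt2(2^j-1)L^{j/2}\le\sqrt2L^j$, and $\sqrt2L^j$ is the coefficient of the diagonal term of the printed sum.

**Corollary 6.4.** *If also $Q_t^*\in\mathcal Q_t$ for all $t$, then the policy returned by the algorithm satisfies $\operatorname{Reg}(\hat\pi)=O((n^{-1}\log n)^{1/4})$ almost surely.*

*Proof.* Minimization gives $\hat\Delta_t\le0$. Take $\eta=n^{-2}$ in (5) and use the Borel–Cantelli lemma. ∎

*Proof of Theorem 6.1.* In Steps 1 and 2 the sample is fixed, and expectations refer to a new trajectory. Write
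$$
u_t=\hat Q_t-Q_t^*,\qquad \|u_t\|^2=Eu_t(H_t,A_t)^2,\qquad \bar u_t^{\,2}=\sum_au_t(H_t,a)^2 .
$$
Every action has probability at least $1/L$, so
$$
E\bar u_t^{\,2}\le L\|u_t\|^2. \tag{9}
$$

*Step 1.* Let $\hat a=\hat\pi_t(H_t)$ and $a^*=\pi_t^*(H_t)$. Since $\hat a$ maximizes $\hat Q_t(H_t,\cdot)$,
$$
V_t^*(H_t)-Q_t^*(H_t,\hat a)\le u_t(H_t,\hat a)-u_t(H_t,a^*)\le\sqrt2\,\bar u_t .
$$
The law of $H_t$ under $\hat\pi$ has density at most $L^{t-1}$ with respect to its law in the data, because each earlier action contributes a factor of at most $L$. Lemma 4.1, Jensen's inequality and (9) give
$$
\operatorname{Reg}(\hat\pi)\le\sqrt2\sum_{t=1}^TL^{t/2}\|u_t\|. \tag{10}
$$

*Step 2.* Let $\Delta_t=Eg_t(\hat Q_t,\hat Q_{t+1})$, and put
$$
\zeta=R_t+V_{t+1}^*(H_{t+1})-Q_t^*(H_t,A_t),\qquad v=\max_a\hat Q_{t+1}(H_{t+1},a)-V^*_{t+1}(H_{t+1}).
$$
By (1), $E[\zeta\mid H_t,A_t]=0$. Also $|v|\le\bar u_{t+1}$, so $Ev^2\le L\|u_{t+1}\|^2$ by (9). Hence
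$$
\Delta_t=E\big[(\zeta+v-u_t)^2-(\zeta+v)^2\big]=\|u_t\|^2-2E[u_tv]\ge\|u_t\|\big(\|u_t\|-2\sqrt L\,\|u_{t+1}\|\big).
$$
It follows that $\|u_t\|\le(\Delta_t)_+^{1/2}+2\sqrt L\,\|u_{t+1}\|$. Iterating, with $u_{T+1}=0$, and substituting in (10), we obtain
$$
\operatorname{Reg}(\hat\pi)\le\sum_{t=1}^T\sum_{j=t}^T\big(2L^j4^{j-t}(\Delta_j)_+\big)^{1/2}. \tag{11}
$$

*Step 3.* We may assume $s\le KG/2$, since otherwise $r\ge\tau^2$ and (5) is trivial. Let
$$
\Phi_t=\sup_{Q\in\mathcal Q_t,\ Q'\in\mathcal Q_{t+1}}\big|(\mathbb E_n-E)[w_t\,g_t(Q,Q')]\big| .
$$
Lemma A.1 gives $E\Phi_t\le M_1J/(K\sqrt n)$, and changing one observation changes $\Phi_t$ by at most $2M_1/(Kn)$. Also $E\rho(\tau)\ge KG$. Apply (I2) to each $\Phi_t$ and to $-\rho(\tau)$. With probability at least $1-(T+3)e^{-2ns^2}=1-\eta$, the conclusion of Lemma 5.1 holds together with
$$
\max_t\Phi_t\le\frac{M_1J}{K\sqrt n}+\frac{2M_1s}K,\qquad \rho(\tau)\ge KG-s\ge\frac{KG}2 .
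$$
On this event, since $\rho$ is nonincreasing, $|\hat w_t-w_t|\le4s/(K^2G)$ for every patient and every stage. As $E[w_tg_t]=Eg_t$ for fixed $Q$ and $Q'$,
$$
\Delta_t\le\hat\Delta_t+\Phi_t+\frac{4M_1s}{K^2G}\le\hat\Delta_t+r .
$$
Insert this in (11) and use $\sqrt{x+y}\le\sqrt x+\sqrt y$. The terms containing $r$ add up to
$$
\sqrt{2r}\sum_{j=1}^T(2^j-1)L^{j/2}\le\sqrt{2r}\cdot2(4L)^{T/2}=\sqrt{8(4L)^Tr},
$$
which proves (5). ∎

## 7. Summary

The generalization bound for censored Q-learning follows from a scalar recursion, one entropy integral and Lemma 5.1. That lemma has explicit constants, allows ties, and needs no lower bound on $\hat S_C$. It applies to any weighted risk with independent censoring. Its proof uses the fact that all patients at risk carry the same weight, so censoring that depends on continuous covariates would need a further idea.

## Appendix: Supplementary proofs

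The following lemma completes the proof of Theorem 6.1.

**Lemma A.1.** *Under (4), $E\Phi_t\le M_1J/(K\sqrt n)$.*

*Proof.* The class $\mathcal F=\{w_tg_t(Q,Q')\}$ is bounded by $b=3\sqrt k\,M_1/K$. Fix $\nu$ and $0<x\le1$. Choose an $xM$-net of $\mathcal Q_t$ for the law of $(H_t,A_t)$ under $\nu$. Choose an $xM$-net of $\mathcal Q_{t+1}$ for the law of $H_{t+1}$ under $\nu$, paired with an independent uniform action. Clipping to $[-M,M]$, we may assume that the net points are bounded by $M$.

Let $\tilde Q$ and $\tilde Q'$ be net points closest to $Q$ and $Q'$. The quantities squared in $g_t$ are at most $\sqrt{M_1}$ in absolute value, so
$$
|g_t(Q,Q')-g_t(\tilde Q,\tilde Q')|\le2\sqrt{M_1}\,|Q-\tilde Q|+4\sqrt{M_1}\Big(\sum_a(Q'-\tilde Q')^2(H_{t+1},a)\Big)^{1/2}.
$$
The right side has $L_2(\nu)$-norm at most $6\sqrt{kM_1}\,xM\le3\sqrt k\,M_1x$. Since $w_t\le1/K$, we get $\log N(xb,\mathcal F,L_2(\nu))\le2Dx^{-W}$. The integral in (I3) is therefore at most $2\sqrt{1+2D}/(2-W)$, which gives the result. ∎

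The two examples below are needed only for Remark 6.3. In both, actions are drawn uniformly from $\{0,1\}$, so $L=2$. Each $\mathcal Q_t$ consists of a single function $\hat Q_t$, so (4) holds and $\hat Q_t$ is the output of the algorithm.

**Example A.2** (the stage index). Let $T=6$, $\tau=7$ and $C\equiv7$, so that all weights equal one. The first five stages each have length 1. The sixth has length 3 if $A_1=0$, and length 1 if $A_1=1$. Then $Q_1^*(0)=7$ and $Q_1^*(1)=6$, and later actions have no effect. Take
$$
\hat Q_t=Q_t^*+2^{2-t}\,1\{A_1=\dots=A_t=1\}.
$$
The greedy policy chooses $A_1=1$, so $\operatorname{Reg}(\hat\pi)=1$.

In the notation of Step 2, $\zeta=0$, and $v=u_t/2$ for $t<6$. Thus $\hat\Delta_t=0$ for $t<6$, while $\hat\Delta_6\to2^{-8}\cdot2^{-6}$ almost surely. With $\hat\Delta_t$ in place of $\hat\Delta_j$, the right side of (7) tends to $16\varepsilon+2^{-1/2}$. This is less than 1 for $\varepsilon=1/64$. Yet (6) holds with $\eta=1/2$ for all large $n$.

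**Example A.3** (the factor $G$). Let $T=2$ and $\tau=4$, and let $1/\gamma>2$ be an integer. A baseline covariate marks a patient as *rare* with probability $\gamma$, and as *common* otherwise.

- A common patient fails in the first stage, at time $1+A_1$.
- A rare patient ends the first stage at $x_j=3-2^{-j}$ with probability $2^{-j}$, $j\ge1$, and survives beyond $\tau$.
- $C=4$ with probability $1/2$, and $C=c_j=x_j+2^{-j-2}$ with probability $2^{-j-1}$, $j\ge1$.

Note that $2<x_j<c_j<x_{j+1}$. We may take $K=1/3$ and $G=\gamma/2$. For common patients let $\hat Q_1=2-A_1$ and $\hat Q_2=0$. For rare patients let $\hat Q_t=Q_t^*+1$. Then $M=5$ is a bound, and $\operatorname{Reg}(\hat\pi)=1-\gamma>1/2$. At $(\hat Q_t,\hat Q_{t+1})$, common patients have $g_1=1$ and $g_2=0$, and rare patients have $g_1=-1$.

Let $m=2^\ell-1$ and $n=m/\gamma$. Let $\Omega$ be the event that exactly $m$ patients are rare and that, for each $j\le\ell$, exactly $2^{\ell-j}$ of them have $(R_1,C)=(x_j,c_j)$. Since $m$ is the mode of the number of rare patients,
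$$
P(\Omega)\ge\frac1{n+1}\prod_{j\le\ell}2^{-(2j+1)2^{\ell-j}}\ge\frac{32^{-(m+1)}}{n+1}>e^{-4\gamma n}
$$
for large $\ell$.

On $\Omega$, every rare patient is censored in the second stage, so $\hat\Delta_2=0$. Common patients have weight one, and $\hat S_C(x_j)=(2^{\ell-j+1}-1)/m\le2^{1-j}$ for $j\le\ell$. The first-stage weights of the rare patients therefore sum to at least $\ell2^{\ell-1}\ge\ell\gamma n/2$. So $\hat\Delta_1\le1-\ell\gamma/2\le0$ for large $\ell$. Thus (7), with either index and $\varepsilon=1/32$, fails on $\Omega$.

With $1-G$ in place of $G$, the constant $C_1$ stays bounded away from zero as $\gamma\to0$. Fix $\gamma$ so small that $4\gamma<\min\{C_1,2\}\varepsilon^4$. Then (6) holds with $\eta=e^{-4\gamma n}$ for all large $\ell$, whatever the values of $C_o$, $C_a$ and $C_b$. But (7) fails with probability greater than $\eta$.
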